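\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\g}{\varphi}
\newcommand{\Hn}{\mathbb H^{n+1}}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\K}{\mathcal K}
\newcommand{\Q}{\mathcal Q}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title[Horospherical $p$-Brunn-Minkowski inequalities]{Horospherical $p$-Brunn-Minkowski inequalities for modified quermassintegrals in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Xu conjectured sharp Brunn-Minkowski and Minkowski inequalities for the modified quermassintegrals $\widetilde W_k$ of horospherically convex domains in $\Hn$ under the hyperbolic $p$-sum. We prove these inequalities, with their equality cases, for all $n\ge2$, $1\le k\le n-1$ and $\frac12\le p\le2$, under a one-sided curvature bound which weakens linearly with the dimension. For two domains in a ball of radius $R$, it suffices that their principal curvatures be at most $1+2n/(3\sinh^2R)$. No bound on the curvature is needed when the coefficients of the sum satisfy $a+b\ge1+O_R(1/n)$. The proof rests on a monotonicity formula for the second variation of $\widetilde W_k$ along a locally constrained curvature flow. We also show that the conjectured Minkowski inequalities are false for every $p>2$.
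\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{An overview of the horospherical $p$-Brunn-Minkowski theory}\ 

In Euclidean space, the radius of the ball having the same $k$-th quermassintegral as a given convex body is concave under Minkowski addition. For the volume this is the Brunn-Minkowski inequality, and for the intermediate quermassintegrals it follows from the Alexandrov-Fenchel inequality, see \cite[Chapter 7]{Sch14}.

Li and Xu \cite{LX22} proposed a hyperbolic version of this theory. Let $\K$ be the class of smooth bounded domains in $\Hn$ whose principal curvatures are greater than $1$. A domain $K\in\K$ is determined by its horospherical support function $u_K=\log\g_K$ on $\Sn$. For $\frac12\le p\le2$ and $a,b\ge0$ with $a+b\ge1$, the \emph{hyperbolic $p$-sum} $\Omega=a\cdot K+_pb\cdot L$ is given by
\[
\g_\Omega^p=a\g_K^p+b\g_L^p .
\]
Let $\widetilde W_k$ be the $k$-th modified quermassintegral of Andrews, Chen and Wei \cite{ACW}. Its value on a geodesic ball of radius $r$ is
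\[
I_k(r)=\omega_n\int_0^r\sinh^{n-k}t\,e^{-kt}\,dt,\qquad \omega_n=|\Sn|,
\]
and $r^k_K:=I_k^{-1}(\widetilde W_k(K))$ is the \emph{modified $k$-mean radius} of $K$. The main conjecture of \cite[Section 10]{LX22} is the \emph{horospherical $p$-Brunn-Minkowski inequality}
\begin{equation}\label{BM}
\exp\big(p\,r^k_{a\cdot K+_pb\cdot L}\big)\ \ge\ a\exp(p\,r^k_K)+b\exp(p\,r^k_L).
\end{equation}
Let $p_k(\tilde\kappa)$ be the normalized $k$-th elementary symmetric function of the shifted principal curvatures $\tilde\kappa_i=\kappa_i-1$. For all $p>0$, Li and Xu also conjectured the \emph{horospherical $p$-Minkowski inequalities} of type I and type II,
\begin{align}
\int_{\partial K}\Big(\frac{\g_L^p}{\g_K^p}-1\Big)p_k(\tilde\kappa)\,d\mu&\ge I_k'(r^k_K)\big(e^{p(r^k_L-r^k_K)}-1\big),\label{M1}\\
\int_{\partial K}\frac{\g_L^p}{\g_K^p}\,p_k(\tilde\kappa)\,d\mu&\ge I_k'(r^k_K)\,e^{p(r^k_L-r^k_K)},\label{M2}
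\end{align}
where $\g_K$ and $\g_L$ are evaluated at the horospherical Gauss map of $K$.

They proved these inequalities for $k=n$, where they reduce to H\"older's inequality. For $k<n$, the cases settled in \cite{LX22} are those in which $K=L$, and certain ones in which one of the domains is a ball. Later work has treated the associated prescribed measure problems \cite{HLX,LW,LXZ} and inequalities for a single domain \cite{WZ,Zha}. A different Brunn-Minkowski inequality in $\mathbb H^2$ is due to Assouline and Klartag \cite{AK}. We know of no published proof of \eqref{BM} with $1\le k\le n-1$ for an open set of pairs $(K,L)$.

\subsection{Main results}\ 

Fix a point $o\in\Hn$. We write $K\in\K_o$ if $K\in\K$ and, for some $R>0$,
\begin{equation}\label{P}
K\subset \overline B(o,R)\qquad\text{and}\qquad \kappa_i\le1+\frac{2n}{3\sinh^2R}\quad\text{on }\partial K,\quad 1\le i\le n .
\end{equation}

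\begin{thm}[Horospherical $p$-Brunn-Minkowski inequalities]\label{thm-BM}
Let $n\ge2$, $1\le k\le n-1$ and $\frac12\le p\le2$. Let $K,L\in\K_o$, and let $a,b>0$ with $a+b\ge1$. Then \eqref{BM} holds. Equality holds if and only if either $K=L$ and $a+b=1$, or $K$ and $L$ are concentric geodesic balls.
\end{thm}

\begin{thm}[Horospherical $p$-Minkowski inequalities]\label{thm-M}
Let $n,k,p,K,L$ be as in Theorem \ref{thm-BM}. Then \eqref{M1} and \eqref{M2} hold. Equality holds in \eqref{M1} if and only if $K=L$ or $K$ and $L$ are concentric geodesic balls. Equality holds in \eqref{M2} if and only if they are concentric geodesic balls.
\end{thm}

The radii $R$ of $K$ and $L$ in \eqref{P} may differ. The condition requires neither symmetry nor closeness to a ball. A ball of radius $R$ has $(\kappa_i-1)\sinh^2R<\frac12$, whereas \eqref{P} allows $2n/3$. For instance, every $K\in\K$ which lies in the unit ball about $o$ and has principal curvatures at most $n/3$ belongs to $\K_o$. Any smooth uniformly convex Euclidean body satisfies \eqref{P} once it is shrunk sufficiently, so Theorem \ref{thm-BM} contains the Brunn-Minkowski inequality for the intermediate quermassintegrals as a limiting case.

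The curvature bound can be exchanged for a small margin in the coefficients.

\begin{cor}\label{cor-all}
Let $n,k,p$ be as in Theorem \ref{thm-BM}, and let $K,L\in\K$ be arbitrary domains contained in a common ball of radius $R$. Then \eqref{BM} holds for all $a,b>0$ such that
\[
(a+b)^{-2/p}\le1-\frac{3e^{2R}}{4n}.
\]
\end{cor}

The upper bound on $p$ cannot be relaxed.

\begin{thm}\label{thm-counter}
Let $n\ge1$, $0\le k\le n-1$ and $p>2$. Then there are origin symmetric domains $K,L\in\K_o$ for which both \eqref{M1} and \eqref{M2} fail.
\end{thm}

These results do not settle the conjecture \eqref{BM} completely. We have not removed the curvature bound when $a+b=1$, and our flow is not available for the volume, $k=0$.

\subsection{The method}\ 

Inequality \eqref{BM} amounts to an upper bound for the second variation of $\widetilde W_k$ by the square of its first variation. This local viewpoint goes back to Hilbert, see also \cite{Col,KM}. In Euclidean space the sharp constant is supplied by homogeneity. In $\Hn$ there is no homogeneity, and the constant is a transcendental function of $\widetilde W_k$.

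We show that the best constant in the local inequality does not decrease along the flow of Hu, Li and Wei \cite{HLW}, which fixes $\widetilde W_k$ and converges to a ball. Flows have been used to prove concavity inequalities by Borell \cite{Bor} and Andrews \cite{AndAF}. Here the speed is not concave with respect to the $p$-sum, so a pointwise comparison principle does not apply. Instead we prove an integral formula for the critical functions of the local inequality (Proposition \ref{prop-formula}). It has only one term without a sign, and \eqref{P} is used only to absorb that term.

\subsection{Organization of the paper}\ 

Section \ref{sec-domain} collects facts on h-convex domains and computes the second variation of $\widetilde W_k$. In Section \ref{sec-sym} we prove two inequalities for quotients of symmetric functions. In Section \ref{sec-class} we show that \eqref{P} is preserved by the flow and by the $p$-sum. The local inequality is proved in Section \ref{sec-local}, and the main results in Section \ref{sec-proofs}.

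\section{Horospherically convex domains}\label{sec-domain}

Throughout the paper $m=n-k$. We write $\sigma_j$ for the elementary symmetric functions, and $p_j=\sigma_j/\binom nj$.

\subsection{The conformal metric}\ 

Let $(\Sn,g_0,D)$ be the round sphere, with measure $d\sigma$. For a smooth function $u=\log\g$, define a field of symmetric endomorphisms $\lambda=\lambda[u]$ by
\begin{equation}\label{lambda}
\lambda+\tfrac12I=e^{2u}\big(D^2u+Du\otimes Du-\tfrac12|Du|^2I+\tfrac12I\big).
\end{equation}
By \cite[Section 2]{LX22}, $u$ is the horospherical support function of some $K\in\K$ if and only if $\lambda>0$, and the eigenvalues of $\lambda$ are then $1/\tilde\kappa_i$.

Let $g=\g^{-2}g_0$, with connection $\nabla$ and measure $dv=\g^{-n}d\sigma$. Norms, Hessians and contractions written with $\nabla$ are taken with respect to $g$. The tensor $\lambda$ is Codazzi for $g$, and in an eigenframe the sectional curvatures are $1+\lambda_i+\lambda_j$, see \cite{EGM} and \cite[Lemma 2.1]{LXZ}. Hence the Newton tensors $T_j=\partial\sigma_{j+1}/\partial\lambda$ are divergence-free \cite{Rei}. They satisfy
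\[
\tr T_j=(n-j)\sigma_j,\qquad T_j\cdot\lambda=(j+1)\sigma_{j+1},
\]
and $T_j>0$ for $j<n$ when $\lambda>0$. For a function $\psi$, the conformal change of the Hessian turns \eqref{lambda} into
\begin{equation}\label{change}
\lambda[u+\psi]+\tfrac12I=e^{2\psi}\big(\lambda+\tfrac12I+\nabla^2\psi+\nabla\psi\otimes\nabla\psi-\tfrac12|\nabla\psi|^2I\big).
\end{equation}

Put
\[
w=\frac1\g,\qquad \tilde u=\frac{|\nabla w|^2+1-w^2}{2w},\qquad \rho=\tilde u+w .
\]
By \cite[Section 3]{LX22}, $\tilde u$ is the classical support function of $\partial K$ and $\rho=\cosh r$, where $r$ is the distance from the origin to the corresponding boundary point. Taking $\psi=-u$ in \eqref{change}, and then differentiating $\rho$, we obtain
\begin{equation}\label{hessw}
\nabla^2w=\tilde uI-w\lambda,\qquad\nabla\rho=-\lambda\nabla w .
\end{equation}
Moreover,
\begin{equation}\label{gradw}
\frac{|\nabla w|^2}{w^2}=2\rho\g-\g^2-1\le\rho^2-1=\sinh^2r .
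\end{equation}

\subsection{Variations of the modified quermassintegrals}\ 

Write $W=\widetilde W_k$, $S=\sigma_m(\lambda)$ and $d\nu=p_m(\lambda)\,dv$. The measure $d\nu$ is the image of $p_k(\tilde\kappa)d\mu$ under the horospherical Gauss map, and the first variation of $W$ is $\int\delta u\,d\nu$, see \cite{ACW} and \cite[Section 5]{LX22}.

We use $x=\g^p/p$ as a linear coordinate. Given a smooth function $f$, consider the line $x+s\eta$ with $\eta=\g^pf$. A prime denotes $d/ds$ at $s=0$. Then $u'=f$ and $u''=-pf^2$, and \eqref{change} gives
\begin{equation}\label{varl}
\begin{aligned}
\lambda'&=\nabla^2f+f(2\lambda+I),\\
\lambda''&=(4-2p)f\lambda'-(2-p)f^2(2\lambda+I)+(2-2p)\nabla f\otimes\nabla f-|\nabla f|^2I .
\end{aligned}
\end{equation}
We have $dW(\eta)=\int\eta\,\g^{-p-n}p_m(\lambda)\,d\sigma=\int f\,d\nu$. Differentiating once more and integrating by parts, we find that $d^2W(\eta,\eta)$ equals
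\begin{equation}\label{Q}
\Q_K(f):=\binom nm^{-1}\int_{\Sn}\Big[\big((k+1)\sigma_{m-1}+(2m-n-p)S\big)f^2-T_{m-1}(\nabla f,\nabla f)\Big]dv .
\end{equation}
Define
\[
C(r)=\frac{I_k''(r)-pI_k'(r)}{I_k'(r)^2}=\frac{m\coth r-k-p}{I_k'(r)} .
\]
By the chain rule, with $r=r^k_K$,
\begin{equation}\label{chain}
\big(e^{pr^k}\big)''=\frac{pe^{pr}}{I_k'(r)}\Big[\Q_K(f)-C(r)\Big(\int f\,d\nu\Big)^2\Big].
\end{equation}
An isometry of $\Hn$ moves $\Sn$ conformally and multiplies all the functions $\g_K$ by a common factor. It therefore transports $g$, $\lambda$ and $f$, and \eqref{Q} does not depend on the choice of origin.

On the ball of radius $r$ about the origin, $\lambda=e^r\sinh r\,I$, and \eqref{Q} becomes
\begin{equation}\label{Qball}
\Q(f)=\frac{I_k'(r)}{\omega_n}\int_{\Sn}\Big[(m\coth r-k-p)f^2-\frac mn(1+\coth r)|Df|^2\Big]d\sigma .
\end{equation}

\subsection{Known results}\ 

Parts (1) and (3) below are contained in \cite[Propositions 4.1 and 8.1]{LX22}. Part (2) is \cite[Corollary 10.1 and Proposition 10.1]{LX22}, and is derived there from \cite{ACW}. We write $K^\tau$ for the outer parallel domain, whose horospherical support function is $u_K+\tau$.

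\begin{thmA}[\cite{LX22}]
Let $K,L\in\K$ and $0\le k\le n-1$.
\begin{enumerate}
\item If $\frac12\le p\le2$ and $0\le s\le1$, then $(1-s)\cdot K+_ps\cdot L\in\K$.
\item We have $\int_{\partial K}p_k(\tilde\kappa)\,d\mu\ge I_k'(r^k_K)$, and $r^k_{K^\tau}\ge r^k_K+\tau$ for $\tau>0$. In each inequality, equality holds if and only if $K$ is a geodesic ball.
\item If $k\ge1$ and $p_{k+1}(\tilde\kappa)/p_k(\tilde\kappa)$ is constant on $\partial K$, then $K$ is a geodesic ball.
\end{enumerate}
\end{thmA}

For $1\le k\le n-1$, put
\[
q=\frac{p_{m+1}(\lambda)}{p_m(\lambda)}=\frac{p_{k-1}(\tilde\kappa)}{p_k(\tilde\kappa)}.
\]
The flow of \cite{HLW} has normal speed $wq-\tilde u$. In terms of the horospherical support function it reads
\begin{equation}\label{flow}
\partial_tu=wq-\tilde u .
\end{equation}

\begin{thmB}[\cite{HLW}]
Let $n\ge2$ and $1\le k\le n-1$, and let $K\in\K$ contain the origin in its interior. Then \eqref{flow} has a smooth solution $K_t\in\K$ for $0\le t<\infty$ with $K_0=K$. The quantity $\widetilde W_k(K_t)$ is constant, and $K_t$ converges smoothly to a geodesic ball.
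\end{thmB}

By \eqref{hessw} we have $k(wq-\tilde u)S=-T_m\cdot\nabla^2w$. Hence, for every smooth $\chi$ and every domain in $\K$,
\begin{equation}\label{mink}
k\int\chi\,(wq-\tilde u)\,S\,dv=\int T_m(\nabla\chi,\nabla w)\,dv .
\end{equation}

\section{Symmetric functions}\label{sec-sym}

In this section $1\le m\le n-1$, and $\lambda$ is a positive definite matrix. Dots denote derivatives with respect to $\lambda$. Recall that $q$ is increasing, concave and homogeneous of degree one. Consequently $q\ge\lambda_{\min}$ and $\tr\dot q\ge1$.

\subsection{A quantitative concavity estimate}\ 

\begin{lem}\label{lem-conc}
Let $y(\lambda)=T_m(\lambda)/\sigma_m(\lambda)$. If $\lambda\ge\lambda_0I$ with $\lambda_0>0$, then for every symmetric matrix $A$,
\[
-\ddot q(A,A)\ge\frac{2n\lambda_0}{3k^2}\,|\dot y(A)|^2 ,
\]
where $|\cdot|$ is the Hilbert-Schmidt norm.
\end{lem}

\begin{proof}
Let $F=\sigma_{m+1}/\sigma_m=kq/(m+1)$. We must show that
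\begin{equation}\label{goal}
-(m+1)\ddot F(A,A)\ge\frac{2n\lambda_0}{3k}|\dot y(A)|^2 .
\end{equation}
Take $\lambda$ diagonal. Both sides split into the contributions of the diagonal and the off-diagonal entries of $A$, so we treat these separately. We write $(\lambda|i)$ and $(\lambda|ij)$ for the eigenvalues with the indicated ones omitted.

\textbf{Case 1.} Off-diagonal entries. Fix $i\ne j$, and let $b,a,d,e$ be the values of $\sigma_{m-2}$, $\sigma_{m-1}$, $\sigma_m$, $\sigma_{m+1}$ at $(\lambda|ij)$. Then $\dot y(A)_{ij}=-aA_{ij}/\sigma_m$. The ordered pair $(i,j)$ contributes to $-\ddot F(A,A)$ the amount
\[
\frac{a\sigma_m-b\sigma_{m+1}}{\sigma_m^2}A_{ij}^2=\frac{(ad-be)+(\lambda_i+\lambda_j)(a^2-bd)}{\sigma_m^2}A_{ij}^2 .
\]
Newton's inequalities in $n-2$ variables give $ad\ge be$ and $bd\le\frac{(m-1)(k-1)}{mk}a^2$. The contribution is therefore at least $\frac{2(n-1)\lambda_0}{mk}\dot y(A)_{ij}^2$, which is more than \eqref{goal} requires.

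\textbf{Case 2.} Diagonal entries. In this case a prime denotes the derivative along the line $\lambda+sA$. Put
\[
x_i=1-y_{ii}=\frac{\lambda_i\sigma_{m-1}(\lambda|i)}{\sigma_m}\in(0,1),\qquad v_i=x_i' .
\]
Since $\sum x_i=m$, we have $\sum v_i=0$. We prove the stronger inequality
\begin{equation}\label{diag}
-(m+1)F''\ge\frac{2n\lambda_0}{3k}\sum_i\frac{v_i^2}{x_i}
\end{equation}
by induction on $m$, with $k$ fixed.

Let $F_i=\sigma_m(\lambda|i)/\sigma_{m-1}(\lambda|i)$, so that $x_i=\lambda_i/(\lambda_i+F_i)$. Following \cite{HS}, we write $(m+1)F=\sum_i\lambda_iF_i/(\lambda_i+F_i)$. Differentiating twice gives
\begin{equation}\label{HS}
-(m+1)F''=2\sum_i\frac{\lambda_iv_i^2}{x_i}-\sum_ix_i^2F_i'' .
\end{equation}
If $m=1$, then $F_i''=0$ and $n=k+1\le3k$, so \eqref{diag} holds.

Let $m\ge2$. For $i\ne j$ put $P_{ij}=\lambda_i\lambda_j\sigma_{m-2}(\lambda|ij)/\sigma_m$ and $x_{j|i}=P_{ij}/x_i$. The numbers $x_{j|i}$ play for $F_i$ the role that the $x_j$ play for $F$. The inequality $a^2\ge bd$ of Case 1 says that $x_{j|i}\le x_j$. Hence the induction hypothesis gives
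\begin{equation}\label{ind}
-mF_i''\ge\frac{2(n-1)\lambda_0}{3k}\sum_{j\ne i}\frac{(x_{j|i}')^2}{x_j}.
\end{equation}
Differentiating the identity $\sum_{i\ne j}x_ix_{j|i}=(m-1)x_j$, we get
\[
z_j:=\sum_{i\ne j}x_ix_{j|i}'=(m-1)v_j-\sum_{i\ne j}P_{ij}\frac{v_i}{x_i}.
\]
The diagonal matrix $E$ with entries $\lambda_iv_i/x_i$ satisfies $\dot\sigma_m(E)=\sigma_m\sum v_i=0$. As $\sigma_m^{1/m}$ is concave,
\[
\sum_{i\ne j}P_{ij}\frac{v_iv_j}{x_ix_j}=\frac{\ddot\sigma_m(E,E)}{\sigma_m}\le0 .
\]
Thus $\sum v_jz_j/x_j\ge(m-1)\sum v_j^2/x_j$. The Cauchy-Schwarz inequality then yields
\[
\sum_j\frac{z_j^2}{x_j}\ge(m-1)^2\sum_j\frac{v_j^2}{x_j},\qquad z_j^2\le(n-1)\sum_{i\ne j}x_i^2(x_{j|i}')^2 .
\]
Combining these with \eqref{HS} and \eqref{ind}, we obtain
\[
-(m+1)F''\ge\lambda_0\Big(2+\frac{2(m-1)^2}{3km}\Big)\sum_j\frac{v_j^2}{x_j}.
\]
The factor in parentheses is at least $2(3k+m-2)/(3k)\ge2n/(3k)$. This proves \eqref{diag}, and hence Lemma \ref{lem-conc}.
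\end{proof}

\subsection{Shifted inverse-concavity}\ 

For $\ell=0$, the next lemma is the inverse-concavity of $q$, see \cite{And07}.

\begin{lem}\label{lem-inv}
Let $\lambda\ge\ell I$ be diagonal, with $\ell>0$ and $\lambda\ne\ell I$. Let $B$ be a symmetric matrix such that $B_{ij}=0$ whenever $\lambda_j=\ell$. Then
\[
\ddot q(B,B)+2\sum_i\sum_{j:\lambda_j>\ell}\frac{\dot q^{ii}B_{ij}^2}{\lambda_j-\ell}\ \ge\ \frac{2\,\dot q(B)^2}{q-\ell}.
\]
\end{lem}

\begin{proof}
Fix $0<\tau<\ell$, and put $G(\mu)=q(\mu+\tau I)-\tau>0$ for $\mu>0$. We claim that $N\mapsto1/G(N^{-1})$ is concave on positive definite matrices. By \cite{Dav}, it suffices to check this for $N=\operatorname{diag}(\xi_1,\dots,\xi_n)$.

Consider the homogeneous polynomial
\[
\Pi(\xi,s,z)=\frac1{n!}\sum_{\pi}\ \prod_{i\le m}(s+\tau\xi_{\pi(i)})\cdot(z+\xi_{\pi(m+1)})\prod_{i>m+1}\xi_{\pi(i)},
\]
where $\pi$ runs over the permutations of $\{1,\dots,n\}$. With $\lambda=N^{-1}+\tau I$, we have
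\[
\Pi(\xi,1,0)=p_m(\lambda)\det N,\qquad\partial_z\Pi(\xi,1,0)=\big(p_{m+1}(\lambda)-\tau p_m(\lambda)\big)\det N .
\]
Thus $1/G(N^{-1})=(\Pi/\partial_z\Pi)(\xi,1,0)$.

The polynomial $\Pi$ is symmetric in $\xi$ and affine in each $\xi_i$. Suppose that all its variables lie in the open upper half-plane. By the Grace-Walsh-Szeg\H o theorem \cite{BB}, there is a number $t$ in that half-plane such that
\[
\Pi(\xi,s,z)=(s+\tau t)^m(z+t)t^{k-1}\ne0 .
\]
Therefore $\Pi$ is hyperbolic, with a hyperbolicity cone containing the open positive orthant. For each direction $e$ in this cone, $\Pi/\partial_e\Pi$ is concave on the cone \cite[Section 4]{BGLS}. Letting $e$ tend to the $z$-direction and letting $z\to0$ proves the claim.

Now put $\mu=\lambda-\tau I$ and $N(s)=\mu^{-1}-s\mu^{-1}B\mu^{-1}$, so that
\[
N(s)^{-1}=\mu+sB+s^2B\mu^{-1}B+O(s^3).
\]
The claim gives
\[
(q-\tau)\big(\ddot q(B,B)+2\dot q(B\mu^{-1}B)\big)\ge2\dot q(B)^2 .
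\]
The lemma follows on letting $\tau\to\ell$.
\end{proof}

\section{Invariance of the curvature bound}\label{sec-class}

We take $o$ as the origin. Since $\overline B(o,R)$ is the intersection of the horo-balls that support it, \eqref{P} is equivalent to
\begin{equation}\label{P2}
u\le R,\qquad\lambda\ge\frac{3}{2n}\sinh^2R\cdot I .
\end{equation}

\subsection{Invariance under the flow}\ 

\begin{prop}\label{prop-flow}
Along the flow in Theorem B, $\max u$ does not increase and $\min\lambda_{\min}$ does not decrease. In particular, \eqref{P2} is preserved.
\end{prop}

\begin{proof}
At a spatial maximum of $u$ we have $\lambda\le e^u\sinh u\,I$ and $\tilde u=\sinh u$, so $wq-\tilde u\le0$. This gives the first assertion.

Let $\lambda_0=\min\lambda_{\min}$ at the initial time, and put $\ell(t)=\lambda_0-\varepsilon(1+t)$ with $\varepsilon>0$. Suppose that $\lambda-\ell I$ first acquires a null vector $e_1$ at some point and time. There $\ell>0$ and $\partial_t\lambda_{11}\le-\varepsilon$.

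Diagonalize $\lambda$ at that point. By \cite[Lemma 5]{BCD}, $\nabla_i\lambda_{jl}=0$ whenever $\lambda_j=\lambda_l=\ell$, and
\[
\nabla_i\nabla_i\lambda_{11}\ge2\sum_{j:\lambda_j>\ell}\frac{(\nabla_i\lambda_{1j})^2}{\lambda_j-\ell}.
\]
Put $B=\nabla_1\lambda$. The Codazzi equation gives $B_{ij}=\nabla_i\lambda_{1j}$, so $B_{ij}=0$ if $\lambda_j=\ell$. It also gives, with the Ricci identity,
\[
\nabla_1\nabla_1\lambda_{ii}=\nabla_i\nabla_i\lambda_{11}+(1+\ell+\lambda_i)(\lambda_i-\ell)\ge\nabla_i\nabla_i\lambda_{11}.
\]
If $\lambda\ne\ell I$, Lemma \ref{lem-inv} now yields $q_{11}\ge2q_1^2/(q-\ell)$, where subscripts denote covariant derivatives. Hence
\begin{equation}\label{q11}
wq_{11}+2w_1q_1\ge-(q-\ell)\frac{w_1^2}{2w}\ge-(q-\ell)\rho .
\end{equation}
If $\lambda=\ell I$, then $B=0$, $q=\ell$ and $q_{11}\ge0$, so \eqref{q11} holds as well.

By \eqref{hessw} and $\nabla\lambda_{11}=0$, we have $w_{11}=\tilde u-w\ell$ and $\tilde u_{11}=-(1+\ell)w_{11}$. Using \eqref{change} and \eqref{q11}, we conclude that
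\begin{align*}
\partial_t\lambda_{11}&=(wq-\tilde u)_{11}+(wq-\tilde u)(2\ell+1)\\
&=wq_{11}+2w_1q_1+(q-\ell)(\rho+w\ell)\ \ge\ 0 .
\end{align*}
This is a contradiction. Letting $\varepsilon\to0$ completes the proof.
\end{proof}

\subsection{Invariance under the hyperbolic $p$-sum}\ 

\begin{prop}\label{prop-sum}
Let $n\ge2$, $\frac12\le p\le2$ and $0\le s\le1$. If $K,L\in\K_o$, then $(1-s)\cdot K+_ps\cdot L\in\K_o$.
\end{prop}

\begin{proof}
Put $\theta=3/n\le\frac32$, and define $\tau(R)$ by $e^{2\tau(R)}=1+\theta\sinh^2R$. By \eqref{change}, the second condition in \eqref{P2} says that $\lambda[u-\tau(R)]\ge0$.

Let $R_0,R_1$ be the radii associated with $K,L$, and let $u_s$ be the horospherical support function of the sum. Define $R_s$ and $\tau_s$ by
\[
e^{pR_s}=(1-s)e^{pR_0}+se^{pR_1},\qquad e^{p\tau_s}=(1-s)e^{p\tau(R_0)}+se^{p\tau(R_1)} .
\]
Then $u_s\le R_s$. The function $e^{p(u_s-\tau_s)}$ is a convex combination of $e^{p(u_K-\tau(R_0))}$ and $e^{p(u_L-\tau(R_1))}$. Applying Theorem A(1) after adding $\varepsilon$ to these support functions, and letting $\varepsilon\to0$, we get $\lambda[u_s-\tau_s]\ge0$.

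It remains to show that $\tau_s\ge\tau(R_s)$. This holds if $e^{p\tau(R)}$ is a convex function of $e^{pR}$, that is, if
\[
\tau_{RR}-p\,\tau_R(1-\tau_R)\ge0 .
\]
The left-hand side is affine in $p$. At $p=0$ it equals $\theta e^{-4\tau}\big(1+(2-\theta)\sinh^2R\big)$, and at $p=2$ it equals $\theta e^{-2\tau-2R}$. Both values are positive.
\end{proof}

\section{The local Brunn-Minkowski inequality}\label{sec-local}

In this section $1\le k\le n-1$ and $\frac12\le p\le2$. The aim is the following theorem.

\begin{thm}\label{thm-local}
Let $K\in\K_o$. Then every smooth function $f$ on $\Sn$ satisfies
\begin{equation}\label{local}
\Q_K(f)\le C(r^k_K)\Big(\int f\,d\nu\Big)^2 .
\end{equation}
If equality holds for some $f\not\equiv0$, then $f$ is constant and $K$ is a geodesic ball.
\end{thm}

\subsection{A monotonicity formula}\ 

In the coordinate $x=\g^p/p$, the flow \eqref{flow} is $\partial_tx=Y(x)$, where
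\[
Y=\g^{p-1}Z,\qquad Z=q-h,\qquad h=\g\tilde u=\tfrac12\big(\g^2+|D\g|^2-1\big).
\]
We call $f$ \emph{critical} for $K$ if there is a constant $\gamma$ such that $\eta=\g^pf$ satisfies
\begin{equation}\label{crit}
d^2W(\eta,\zeta)=\gamma\,dW(\zeta)\qquad\text{for all smooth }\zeta .
\end{equation}
Equivalently, $T_{m-1}\cdot\lambda'=\big(\gamma+(n+p)f\big)S$. For such an $f$ we put
\[
\beta=\frac{\gamma+(n+p)f}{m},\qquad A=\lambda'-\beta\lambda .
\]
Then $S'=m\beta S$ and $\dot\sigma_m(A)=0$.

\begin{prop}\label{prop-formula}
Let $K\in\K$ and let $f$ be critical. Then $d^2W(Y,\eta)=0$ and
\begin{equation}\label{formula}
\begin{aligned}
\binom nm d^3W(Y,\eta,\eta)
={}&\int wS\Big[-\ddot q(A,A)+(2-p)(\tr\dot q-1)f^2\Big]dv\\
&+\int wS\Big[(\tr\dot q+1)|\nabla f|^2-(2-2p)\dot q(\nabla f,\nabla f)\Big]dv\\
&+\frac2k\int\Big[wT_m(\nabla f,\nabla f)-S\,\dot y(A)(\nabla f,\nabla w)\Big]dv .
\end{aligned}
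\end{equation}
\end{prop}

\begin{proof}
Taking $\chi=1$ in \eqref{mink} shows that $dW(Y)=0$ at every point of $\K$. By \eqref{crit}, $d^2W(Y,\eta)=0$. Differentiating $dW(Y)=0$ once along $x+s\eta$ gives $dW(Y')=0$, and so $d^2W(Y',\eta)=0$ by \eqref{crit}. Differentiating twice therefore gives
\begin{equation}\label{third}
\binom nm d^3W(Y,\eta,\eta)=-\binom nm dW(Y'')=-\int\g^{-p}Y''S\,dv .
\end{equation}

We first compute $Y''$. Since $h+\frac12=\frac12e^{2u}(1+|Du|^2)$, we have
\[
h'=f(2h+1)+\langle\nabla u,\nabla f\rangle,\qquad h''=(4-2p)fh'-(2-p)f^2(2h+1)+|\nabla f|^2 .
\]
By homogeneity, $\dot q(\lambda)=q$ and $\ddot q(\lambda',\lambda')=\ddot q(A,A)$. Also,
\[
(\g^{p-1})'=(p-1)f\g^{p-1},\qquad(\g^{p-1})''=-(p-1)f^2\g^{p-1}.
\]
Together with \eqref{varl}, these give
\begin{equation}\label{Y2}
\begin{aligned}
\g^{1-p}Y''={}&\ddot q(A,A)-(2-p)(\tr\dot q-1)f^2\\
&-(\tr\dot q+1)|\nabla f|^2+(2-2p)\dot q(\nabla f,\nabla f)\\
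&+2fZ'-(3-p)f^2Z .
\end{aligned}
\end{equation}
The first two lines of \eqref{Y2} produce the first two lines of \eqref{formula}.

For the last line we use \eqref{mink}, which reads
\begin{equation}\label{mink2}
k\int\chi\,wZS\,dv=\int T_m(\nabla\chi,\nabla w)\,dv .
\end{equation}
Put $J=\int fT_m(\nabla f,\nabla w)\,dv$. The choice $\chi=f^2$ gives
\begin{equation}\label{f2}
k\int f^2wZS\,dv=2J .
\end{equation}
Next we differentiate \eqref{mink2} in $s$, with $\chi=f$ held fixed. We have $w'=-fw$, $(dv)'=-nf\,dv$ and $(g^{-1})'=2fg^{-1}$. Since $\dot\sigma_m(A)=0$, we also have
\[
T_m'=\dot T_m(A)+m\beta T_m=S\dot y(A)+m\beta T_m .
\]
Using $m\beta=\gamma+(n+p)f$, we obtain
\begin{multline*}
k\int fwS\big[Z'+\big(\gamma+(p-1)f\big)Z\big]dv\\
=\int\Big[S\dot y(A)(\nabla f,\nabla w)+\big(\gamma+(p+1)f\big)T_m(\nabla f,\nabla w)-wT_m(\nabla f,\nabla f)\Big]dv .
\end{multline*}
The terms containing $\gamma$ cancel, by \eqref{mink2} with $\chi=f$. By \eqref{f2}, what remains is
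\[
k\int fwZ'S\,dv=(3-p)J+\int\Big[S\dot y(A)(\nabla f,\nabla w)-wT_m(\nabla f,\nabla f)\Big]dv .
\]
Using \eqref{f2} once more, we see that $J$ cancels:
\[
\int wS\big[2fZ'-(3-p)f^2Z\big]dv=\frac2k\int\Big[S\dot y(A)(\nabla f,\nabla w)-wT_m(\nabla f,\nabla f)\Big]dv .
\]
Substituting this and \eqref{Y2} into \eqref{third} proves \eqref{formula}.
\end{proof}

\begin{cor}\label{cor-mono}
If $K$ satisfies \eqref{P2} and $f$ is critical, then $d^3W(Y,\eta,\eta)\ge0$. The inequality is strict unless $f$ is constant.
\end{cor}

\begin{proof}
Let $\lambda_0=\frac3{2n}\sinh^2R$. By \eqref{gradw}, $|\nabla w|^2\le\frac23n\lambda_0w^2$. Lemma \ref{lem-conc} then gives
\begin{align*}
\frac2k\big|\dot y(A)(\nabla f,\nabla w)\big|&\le w\,\frac{2n\lambda_0}{3k^2}|\dot y(A)|^2+\frac{3|\nabla f|^2|\nabla w|^2}{2n\lambda_0w}\\
&\le-w\,\ddot q(A,A)+w|\nabla f|^2 .
\end{align*}
Since $p\le2$, we have $(2-p)(\tr\dot q-1)\ge0$. Since $p\ge\frac12$ and $\dot q>0$, the bracket in the second line of \eqref{formula} is at least $|\nabla f|^2$. Hence
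\[
\binom nm d^3W(Y,\eta,\eta)\ge\frac2k\int wT_m(\nabla f,\nabla f)\,dv ,
\]
and $T_m>0$ because $m<n$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-local}}\ 

Inequality \eqref{local} does not depend on the origin. We move the origin to the center of the smallest ball containing $K$. This point is a convex combination of at least two boundary points, so it lies in the interior of $K$ by strict convexity. Condition \eqref{P2} still holds.

Let $K_t$ be the solution given by Theorem B. By Proposition \ref{prop-flow}, every $K_t$ satisfies \eqref{P2}. The number $C=C(r^k_{K_t})$ does not depend on $t$. For $\varepsilon>0$, put
\[
C_t=C+\varepsilon(1+e^{-t}),\qquad \mathcal B_t(f)=\Q_{K_t}(f)-C_t\Big(\int f\,d\nu_t\Big)^2 .
\]
Let $\Lambda(t)$ be the maximum of $\mathcal B_t$ over the functions $f\in H^1(\Sn)$ with $\int f^2d\sigma=1$. The form $\mathcal B_t$ belongs to an elliptic operator plus a term of rank one. So the maximum is attained at a smooth function and depends continuously on $t$.

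Consider the limiting ball, which we may assume to be centered at the origin. In \eqref{Qball}, constant functions give equality in \eqref{local}. On the first spherical harmonics, the integrand of \eqref{Qball} contributes the factor
\[
(m\coth r-k-p)-m(1+\coth r)=-(n+p)<0,
\]
and the factors of higher harmonics are smaller. Thus $\Q(f)-(C+\varepsilon)(\int f\,d\nu)^2$ is negative and coercive on $H^1$. By smooth convergence, $\Lambda(t)<0$ for all large $t$.

Suppose that $\Lambda(t)\ge0$ for some $t\ge0$, and let $t_0$ be the last such time. Then $\Lambda(t_0)=0$. A maximizer $f$ at time $t_0$ is critical, with $\gamma=C_{t_0}\int f\,d\nu_{t_0}$. Fix $\eta=\g_{t_0}^pf$, and put
\[
b(t)=\mathcal B_t(\g_t^{-p}\eta)=d^2W_{x_t}(\eta,\eta)-C_t\,dW_{x_t}(\eta)^2 .
\]
We have $b(t_0)=0$ and $b(t)<0$ for $t>t_0$. Since $d^2W(Y,\eta)=0$ at $t_0$,
\[
0\ge\frac{db}{dt}(t_0)=d^3W(Y,\eta,\eta)+\varepsilon e^{-t_0}\Big(\int f\,d\nu_{t_0}\Big)^2 .
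\]
By Corollary \ref{cor-mono}, $f$ is constant and has integral zero. This contradicts $\int f^2d\sigma=1$. Therefore $\Lambda(0)<0$, and letting $\varepsilon\to0$ gives \eqref{local}.

Suppose now that $f\not\equiv0$ gives equality in \eqref{local}. Then $f$ is critical. Define $b(t)$ as above with $\varepsilon=0$ and $t_0=0$. Since \eqref{local} holds for every $K_t$, we have $b(t)\le0=b(0)$. Corollary \ref{cor-mono} shows that $f$ is a nonzero constant. The equation for a critical function then becomes
\[
f\big((k+1)\sigma_{m-1}+2m\sigma_m\big)=\big(\gamma+(n+p)f\big)\sigma_m .
\]
So $\sigma_{m-1}(\lambda)/\sigma_m(\lambda)$ is constant, and hence so is $p_{k+1}(\tilde\kappa)/p_k(\tilde\kappa)$. By Theorem A(3), $K$ is a geodesic ball. This completes the proof of Theorem \ref{thm-local}. \qed

\section{Horospherical $p$-Brunn-Minkowski and $p$-Minkowski inequalities}\label{sec-proofs}

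\subsection{Proofs of the inequalities}\ 

\begin{proof}[Proofs of Theorem \ref{thm-BM} and Theorem \ref{thm-M}]
Let
\[
\Omega_s=(1-s)\cdot K+_ps\cdot L,\qquad\Psi(s)=\exp(p\,r^k_{\Omega_s}),\qquad0\le s\le1 .
\]
By Proposition \ref{prop-sum}, $\Omega_s\in\K_o$. The family $\Omega_s$ is a line in the coordinate $x$, with
\[
f=\frac{\g_L^p-\g_K^p}{p\,\g_{\Omega_s}^p}.
\]
By \eqref{chain} and Theorem \ref{thm-local}, $\Psi$ is concave.

If $\Psi$ is affine, then equality holds in \eqref{local} at $s=0$. So either $f\equiv0$ and $K=L$, or $K$ is a ball and $\g_L/\g_K$ is constant. In the latter case $L$ is a concentric ball. Conversely, $\Psi$ is affine in both cases. This proves Theorem \ref{thm-BM} when $a+b=1$.

If $a+b>1$, put $s=b/(a+b)$ and $e^{p\tau}=a+b$. Then $a\cdot K+_pb\cdot L=\Omega_s^\tau$, and Theorem A(2) gives
\[
\exp(p\,r^k_{\Omega_s^\tau})\ge(a+b)\Psi(s)\ge a\Psi(0)+b\Psi(1).
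\]
Equality holds if and only if $\Omega_s$ is a ball and $\Psi$ is affine, that is, if and only if $K$ and $L$ are concentric balls.

Concavity also gives $\Psi'(0)\ge\Psi(1)-\Psi(0)$, with equality if and only if $\Psi$ is affine. Since
\[
\Psi'(0)=\frac{e^{pr^k_K}}{I_k'(r^k_K)}\int\Big(\frac{\g_L^p}{\g_K^p}-1\Big)d\nu ,
\]
this is \eqref{M1}. Adding the first inequality of Theorem A(2) gives \eqref{M2} and its equality case.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-all}]
Let $o$ be the center of the ball and let $e^{p\tau}=a+b$. The parallel domains $K^\tau$ and $L^\tau$ lie in $\overline B(o,R+\tau)$. By \eqref{change} and the hypothesis, their radii $\lambda_i$ are at least
\[
\frac{e^{2\tau}}2(1-e^{-2\tau})\ge\frac{3e^{2(R+\tau)}}{8n}\ge\frac3{2n}\sinh^2(R+\tau).
\]
Hence $K^\tau,L^\tau\in\K_o$. Moreover,
\[
a\cdot K+_pb\cdot L=\frac a{a+b}\cdot K^\tau+_p\frac b{a+b}\cdot L^\tau .
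\]
We apply Theorem \ref{thm-BM} to the right-hand side, and then Theorem A(2) to $K^\tau$ and $L^\tau$. This gives \eqref{BM}.
\end{proof}

\subsection{Counterexamples for $p>2$}\ 

\begin{proof}[Proof of Theorem \ref{thm-counter}]
By Theorem A(2), \eqref{M1} implies \eqref{M2}. So it suffices to violate \eqref{M2}.

Let $H$ be a spherical harmonic of degree two with $\int H^2d\sigma=\omega_n$. It is even, and $-\Delta H=2(n+1)H$. For $r>0$ and small $\varepsilon$, let $K(r,\varepsilon)$ be the origin symmetric domain with
\[
\g^2=e^{2r}(1+2\varepsilon H).
\]
It belongs to $\K_o$ for small $\varepsilon$, because balls about $o$ satisfy \eqref{P} strictly. Denote its modified $k$-mean radius by $\varrho(r,\varepsilon)$, which is a smooth function.

The curve $\varepsilon\mapsto K(r,\varepsilon)$ is a line in the coordinate $\g^2/2$, with $f=H$ at $\varepsilon=0$. The first variation of $W$ vanishes there. Formula \eqref{Qball}, with the exponent $2$ in place of $p$, gives
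\[
\varrho(r,\varepsilon)=r-\varepsilon^2(\alpha_0+\alpha\coth r)+O(\varepsilon^3),\qquad\alpha=\frac{m(n+2)}{2n}>0,
\]
where $\alpha_0$ does not depend on $r$.

Take $K=K(r,\varepsilon)$ and $L=K(r+\tau,\varepsilon)=K^\tau$. The first variation formula gives $\int_{\partial K}p_k(\tilde\kappa)\,d\mu=I_k'(\varrho)\,\partial_r\varrho$. Thus \eqref{M2} is equivalent to
\[
\log\partial_r\varrho(r,\varepsilon)\ge p\big(\varrho(r+\tau,\varepsilon)-\tau-\varrho(r,\varepsilon)\big).
\]
The left-hand side minus the right-hand side equals
\[
\alpha\varepsilon^2\Big[\coth^2r-1-p\big(\coth r-\coth(r+\tau)\big)\Big]+O(\varepsilon^3).
\]
As $\tau\to\infty$, the bracket tends to $(\coth r-1)(\coth r+1-p)$. Since $p>2$, we can choose $r$ with $\coth r+1<p$, and then $\tau$ so large that the bracket is negative. Then \eqref{M2} fails for all small $\varepsilon\ne0$. This completes the proof of Theorem \ref{thm-counter}.
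\end{proof}

\begin{rem}
Formula \eqref{formula} holds on all of $\K$. A bound for the term $S\dot y(A)(\nabla f,\nabla w)$ by the remaining integrals, valid without \eqref{P}, would prove the conjecture \eqref{BM} for all $1\le k\le n-1$. We do not know whether such a bound holds.
\end{rem}

\end{document}
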